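\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{On inverse theorems and the optimal rate\\ of approximation of planar sets\\ by polynomial Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an inverse theorem for approximation by filled-in Julia sets of polynomials of degree $n$. It holds for all regular polynomially convex compact planar sets. If the error in the Klimek metric is $o(1/n)$ along a sequence of degrees with bounded ratios, then the set is itself a filled-in Julia set. If the error is $o(1/n)$ along all degrees, the set is a disk or a segment. For every set other than these two the error is at least $c/n$ outside a set of degrees of arbitrarily small density. For quasidisks we also find the optimal rate in the Hausdorff metric.
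\end{abstract}

\section{Introduction}

Answering a question of W. Thurston, K. Lindsey \cite{Li} showed that every Jordan curve can be approximated by polynomial Julia sets. K. Lindsey and M. Younsi \cite{LY} extended this to all compact sets with connected complement (see also \cite{BP}) and began the study of the rate of approximation.

Let $\R$ be the family of regular polynomially convex compact subsets of $\C$, and let $g_E$ be the Green function of $E\in\R$. M. Klimek \cite{Kl} proved that $\Gamma(E,F):=\|g_E-g_F\|_\C$ is a complete metric on $\R$. We write $\K(P)$ for the filled-in Julia set of a polynomial $P$ of degree at least $2$, put $\J(P):=\partial\K(P)$, and define
\[
\Gamma_n(E):=\inf\{\Gamma(E,\K(P)):\ \deg P=n\},\qquad n\ge2 .
\]
The rate $O(\log n/\sqrt n)$ of \cite{LY} was improved by L. Bialas-Ciez, M. Kosek and M. Stawiska as follows.

\begin{thm}[{\cite[Corollary 5.1]{BKS}}]
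If $g_E$ is H\"older continuous with exponent at least $1/2$, then $\Gamma_n(E)=O(n^{-1}\log n)$.
\end{thm}

For finite unions of disjoint closed quasidisks, a construction of V. Andrievskii \cite{A18} gives $O(1/n)$. It is natural to ask how far such improvements can go. Lower bounds are known for special sets: see \cite[Theorem 3]{A00} for approximation of domains with a corner by lemniscates, and \cite[Corollary 7.3]{Bay} for Cantor sets which are approximated arbitrarily slowly. But lemniscates approximate an analytic Jordan domain geometrically fast, so a general obstruction has to come from the dynamics. Our main result identifies it.

\begin{mainthm}\label{main}
Let $E\in\R$ be neither a disk nor a segment. Assume that $n_k\to\infty$, that $m_k/n_k\to t\in(1,\infty)$, and that
\[
n_k\Gamma_{n_k}(E)\longrightarrow0,\qquad m_k\Gamma_{m_k}(E)\longrightarrow0 .
\]
Then $t$ is an integer and $E=\K(f)$ for a polynomial $f$ of degree $t$.
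\end{mainthm}

In the language of approximation theory, the saturation order is $1/n$.

\begin{cor}\label{cor:sat}
Let $E\in\R$. Call an increasing sequence of degrees $(n_k)$ fast if $\Gamma_{n_k}(E)=o(1/n_k)$.
\begin{itemize}
\item[$(i)$] A fast sequence with $n_{k+1}/n_k$ bounded exists if and only if $E$ is a filled-in Julia set.
\item[$(ii)$] A fast sequence with $n_{k+1}/n_k\to1$ exists if and only if $E$ is a disk or a segment.
\end{itemize}
\end{cor}

The condition on the ratios in $(i)$ cannot be dropped (Proposition \ref{prop:liou}). In Section \ref{s:rates} we also deduce that $\Gamma_n(E)\ge c/n$ for most $n$, unless $E$ is a disk or a segment. For many sets, including polygons and the Mandelbrot set, this holds for all $n$. The constants come from compactness arguments and are not effective.

For the Hausdorff metric $\chi$ we have a result in a smaller class of sets. Put $E_s:=\{g_E\le s\}$ and
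\[
\chi_n(E):=\inf_{\deg P=n}\max\{\chi(E,\K(P)),\ \chi(\partial E,\J(P))\},\qquad d_n(E):=\chi(E,E_{1/n}).
\]

\begin{thm}\label{thm:haus}
Let $E$ be a closed quasidisk. Then $\chi_n(E)=O(d_n(E))$. If $\chi_{n_k}(E)=o(d_{n_k}(E))$ along an increasing sequence with $n_{k+1}/n_k$ bounded, then $E$ is a filled-in Julia set. If moreover $n_{k+1}/n_k\to1$, then $E$ is a disk.
\end{thm}

Main Theorem \ref{main} is an asymptotic counterpart of the classification of polynomials sharing a Julia set \cite{BE}, or sharing the preimage of a compact set \cite{D02,D05,Pa}. The latter classification is the last step of our proof. The difficulty is that no map preserving $E$, even locally, is given in advance. In Section \ref{s:main} we produce one local contraction of $E$. We then rescale the approximating polynomials at its fixed point and obtain entire functions. In Section \ref{s:entire} we show that these functions lie on an algebraic curve with a polynomial parametrization.

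Several ideas are borrowed from the theory of Julia sets. Proposition \ref{prop:finite} is an analogue of G. Levin's finiteness theorem \cite{Le}, and its proof renormalizes by a contraction, as in \cite{LR}. Our use of islands to find fixed points goes back to I. N. Baker \cite{Ba}. The passage from finiteness and islands to algebraicity follows the strategy of R. Dujardin, C. Favre and T. Gauthier \cite{DFG} (see also \cite{JX}), with an auxiliary polynomial of Schneider--Lang type in place of currents. We count inverse branches in the manner of \cite{Ly,BD,D05}.

\section{The Green function and its local symmetries}

\subsection{The Green function}

\begin{nota}
Throughout, $E\in\R$ and $g:=g_E$. The open disk with center $a$ and radius $r$ is $D(a,r)$, and $\C^*:=\C\setminus\{0\}$. For a polynomial $P$ of degree $n\ge2$ we put
\[
\delta(P):=\|g\circ P-ng\|_\C .
\]
A \emph{wedge function} is a function $\ell(\zeta)=\max(a\re\zeta,-b\re\zeta)$ with $a,b\ge0$ and $a+b>0$.
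\end{nota}

We refer to \cite{Ra} and \cite{CG} for background. The function $g$ is continuous and subharmonic, vanishes exactly on $E$, and is harmonic off $E$. It satisfies $g(z)=\log|z|-\log\capa E+o(1)$ at infinity, and therefore
\begin{equation}\label{log}
\big|g(z)-\log^+|z|\big|\le C_E,\qquad z\in\C .
\end{equation}
By regularity $\partial E$ has no isolated points, so every open set meeting $\partial E$ contains uncountably many of its points. We will often use the following consequence of (\ref{log}) and Montel's theorem: if the $f_k$ are holomorphic and the $g\circ f_k$ are locally uniformly bounded, then a subsequence of $(f_k)$ converges to a holomorphic function.

\begin{lem}\label{lem:defect}
If $\deg P=n\ge2$, then
\[
(n-1)\Gamma(E,\K(P))\le\delta(P)\le(n+1)\Gamma(E,\K(P)).
\]
In particular, $\delta(P)=0$ if and only if $E=\K(P)$.
\end{lem}

\begin{proof}
Put $v:=g-g_{\K(P)}$. Since $g_{\K(P)}\circ P=ng_{\K(P)}$, we have $g\circ P-ng=v\circ P-nv$. Moreover, $\|v\circ P\|_\C=\|v\|_\C$.
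\end{proof}

\begin{lem}\label{lem:wedge}
If $g\circ F$ is a wedge function for some entire function $F$, then $E$ is a disk or a segment.
\end{lem}

\begin{proof}
Replacing $\zeta$ by $-\zeta$ if necessary, assume $a\ge b$. Near infinity $g=\log|\Phi|$ with $\Phi$ univalent. For large $\re\zeta$ we have $|\Phi(F(\zeta))|=e^{a\re\zeta}$, so $\Phi(F(\zeta))$ is a constant multiple of $e^{a\zeta}$. Hence $F$ has period $2\pi i/a$. Thus $F(\zeta)=A(e^{a\zeta})$, where $A$ is holomorphic in $\C^*$ and
\[
g(A(w))=\max\big(\log|w|,\,-(b/a)\log|w|\big).
\]
By (\ref{log}), $A$ has a simple pole at infinity. If $b=0$, then $A$ is bounded near $0$. It is therefore affine, and $E$ is the image of the closed unit disk.

If $b>0$, then $A$ has a pole of order $b/a\le1$ at $0$. So $A(w)=\alpha w+\beta+\gamma/w$ with $\alpha\gamma\ne0$. The set $A^{-1}(E)$ is the unit circle, and it is invariant under $w\mapsto\gamma/(\alpha w)$. Hence $|\alpha|=|\gamma|$. As $A$ is onto $\C$, the set $E$ is the image of the unit circle, which is a segment.
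\end{proof}

\subsection{Local symmetries}

\begin{defin}
A \emph{symmetry of ratio} $t>0$ is a holomorphic function $\sigma$, defined in a domain meeting $\partial E$, such that $g\circ\sigma=tg$. A point $p\in\partial E$ is called
\begin{itemize}
\item a \emph{contraction point} if $h(p)=p$ and $0<|h'(p)|<1$ for some symmetry $h$;
\item \emph{flat} if $g\circ L$ coincides near $0$ with a wedge function, for some $L$ univalent near $0$ with $L(0)=p$;
\item \emph{self-similar} if there are $\lambda\in\C$ with $|\lambda|>1$ and $s>1$ such that $s^jg(p+\lambda^{-j}\zeta)$ converges locally uniformly in $\C$, as $j\to\infty$, to a function $N\not\equiv0$.
\end{itemize}
\end{defin}

In the last case $N(0)=0$ and
\begin{equation}\label{hom}
N(\lambda\zeta)=sN(\zeta),\qquad\zeta\in\C .
\end{equation}
A symmetry maps points of $E$ into $E$ and other points into $\C\setminus E$. Hence it is nonconstant and maps points of $\partial E$ into $\partial E$.

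\begin{lem}\label{lem:contr}
$(i)$ If a locally injective symmetry maps a disk $D$ centered on $\partial E$ into a compact subset of $D$, then $D$ contains a contraction point.

$(ii)$ A contraction point $p$ is self-similar, and $N=g\circ L$ near $0$ for a univalent $L$ with $L(0)=p$. The function $N$ is subharmonic in $\C$ and harmonic where it is positive.
\end{lem}

\begin{proof}
$(i)$ By the Schwarz lemma the iterates converge to an attracting fixed point, whose multiplier is nonzero by assumption. This point is the limit of the orbit of the center, so it lies in $\partial E$.

$(ii)$ Let $h$ have ratio $1/s$ and put $\lambda:=1/h'(p)$. Iterating $h$ at a nearby point outside $E$ shows that $s>1$. Koenigs' theorem gives $L$ with $L(0)=p$, $L'(0)=1$ and $h(L(\zeta))=L(\zeta/\lambda)$. The function $N:=g\circ L$ satisfies (\ref{hom}) near $0$, and we extend it to $\C$ by (\ref{hom}). It has the stated properties, and
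\[
s^jg(p+\lambda^{-j}\zeta)=N\big(\lambda^jL^{-1}(p+\lambda^{-j}\zeta)\big)\longrightarrow N(\zeta).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:finite}
Assume that contraction points are dense in $\partial E$ and that there is no flat point. Then for every $t>0$ and every disk $D$ meeting $\partial E$ there are only finitely many symmetries of ratio $t$ on $D$.
\end{prop}

\begin{proof}
Otherwise there are such symmetries with $\sigma_k\to\sigma$ and $\sigma_k\ne\sigma$. Choose a contraction point $p\in D$ with $\sigma'(p)\ne0$, and take $L,N,\lambda$ from Lemma \ref{lem:contr}. For large $k$ the maps
\[
\tau_k:=L^{-1}\circ\sigma^{-1}\circ\sigma_k\circ L
\]
are defined in a fixed disk about $0$. They converge to the identity, differ from it, and satisfy $N\circ\tau_k=N$. By (\ref{hom}), each map $\tau_{k,j}(\zeta):=\lambda^j\tau_k(\lambda^{-j}\zeta)$ preserves $N$ too. Passing to a subsequence, we are in one of two cases.

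\underline{Case 1:} $\tau_k(0)\ne0$ for all $k$. Choose $j_k\to\infty$ such that $1\le|\lambda^{j_k}\tau_k(0)|<|\lambda|$. Along a subsequence $\lambda^{j_k}\tau_k(0)\to\omega\ne0$. The derivatives of $\tau_{k,j_k}$ tend to $1$ locally uniformly in $\C$, so $\tau_{k,j_k}(\zeta)\to\zeta+\omega$. Thus $\omega$ is a period of $N$, and by (\ref{hom}) so is every $\lambda^{-j}\omega$. The group of periods is closed and not discrete, hence it contains a line.

After a rotation, $N(\zeta)=v(\re\zeta)$. Here $v\ge0$ is convex, $v(0)=0$, and $v$ is affine on every interval where it is positive. Since $p\in\partial E$, the function $v$ does not vanish identically near $0$. So $N$ is a wedge function near $0$ and $p$ is flat, a contradiction.

\underline{Case 2:} $\tau_k(0)=0$ for all $k$. Put $c_k:=\tau_k'(0)$, so that $c_k\to1$. Letting $j\to\infty$ in $N\circ\tau_{k,j}=N$, we get $N(c_k\zeta)=N(\zeta)$. Then $|c_k|=1$, since otherwise $N\equiv N(0)=0$.

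If $c_k\ne1$ for infinitely many $k$, then $N$ is radial. By the maximum principle and (\ref{hom}) it then vanishes only at $0$. This makes $p$ an isolated point of $E$, which is impossible. So for large $k$ the map $\tau_k$ is tangent to the identity. By the Leau--Fatou flower theorem, every point near $0$ converges to $0$ under iteration of $\tau_k$ or of $\tau_k^{-1}$. Hence $N=0$ near $0$, again a contradiction.
\end{proof}

\section{Entire functions and the Green function}\label{s:entire}

\subsection{Islands and algebraic dependence}

Let $D_1,\dots,D_5$ be disks with pairwise disjoint closures. An \emph{island} of a holomorphic function $F$ will mean a domain which $F$ maps conformally onto one of the $D_i$. Distinct islands are disjoint. For entire $F$ put $F^\#:=|F'|/(1+|F|^2)$ and
\[
S(r):=\frac1\pi\int_{|\zeta|<r}(F^\#)^2,\qquad
\Lambda(r):=\int_{|\zeta|=r}F^\#\,|d\zeta|,\qquad
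T(r):=\int_0^r\frac{S(\rho)}{\rho}\,d\rho .
\]
By the Ahlfors--Shimizu formula, $T(r)$ differs by a bounded term from the mean of $\log^+|F|$ over $|\zeta|=r$. We need two forms of the five islands theorem. For the first see \cite{Be}. The second is the standard combination of Ahlfors' two fundamental theorems, see \cite[Chapter 5]{Ha}.

\begin{thm}[Ahlfors]\label{thm:ahl}
$(i)$ A family of holomorphic functions in a domain, none of which has an island, is normal (the limit $\infty$ being allowed).

$(ii)$ Let $F$ be a nonconstant entire function and let $\nu(r)$ be the number of its islands contained in $D(0,r)$. Then $\nu(r)\ge S(r)-C\Lambda(r)$, where $C$ depends only on the five disks.
\end{thm}

\begin{cor}\label{cor:ahl}
If $F$ is a nonconstant entire function, then
\[
\limsup_{r\to\infty}\frac1{T(r)}\int_1^r\frac{\nu(\rho)}\rho\,d\rho\ge1 .
\]
In particular, $F$ has an island.
\end{cor}

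\begin{proof}
Two applications of the Cauchy--Schwarz inequality give $\Lambda(\rho)^2\le2\pi^2\rho S'(\rho)$ and
\[
\int_1^r\frac{\Lambda(\rho)}\rho\,d\rho\le\pi\sqrt{2S(r)\log r}.
\]
So it suffices to show that $\liminf S(r)\log r/T(r)^2=0$. Otherwise $(-1/T)'(r)\ge c/(r\log r)$ for some $c>0$ and all large $r$. This is impossible, because the left-hand side is integrable at infinity.
\end{proof}

\begin{prop}\label{prop:alg}
Let $E$ satisfy the assumptions of Proposition \ref{prop:finite}. If $F,G$ are nonconstant entire functions and $g\circ G=t\,g\circ F$ for some $t>0$, then $\Pi(F,G)\equiv0$ for a nonzero polynomial $\Pi$ in two variables.
\end{prop}

\begin{proof}
Take the five disks centered on $\partial E$. If $\varphi:D_i\to\C$ is the inverse of $F$ restricted to an island, then $G\circ\varphi$ is a symmetry of ratio $t$. Let $q$ be the total number of symmetries of ratio $t$ on the five disks. Then $1\le q<\infty$.

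Fix an integer $l>1+t$. There is a nonzero polynomial $\Pi$, of degree at most $ql$ in each variable, such that for each of these symmetries $\sigma$ the function $\Pi(x,\sigma(x))$ vanishes to order at least $ql^2$ at the center of its disk. Indeed, these are $q^2l^2$ linear conditions on $(ql+1)^2$ coefficients.

Suppose that $W:=\Pi(F,G)\not\equiv0$. Every island of $F$ contains a zero of $W$ of order at least $ql^2$. By (\ref{log}), $\log|W|\le ql(1+t)\log^+|F|+O(1)$. Jensen's formula now yields
\[
ql^2\int_1^r\frac{\nu(\rho)}\rho\,d\rho\le ql(1+t)T(r)+O(1).
\]
Since $T(r)\to\infty$, Corollary \ref{cor:ahl} gives $l\le1+t$, a contradiction.
\end{proof}

\subsection{A rigidity theorem}

We recall the result of T.-C. Dinh and F. Pakovich mentioned in the Introduction.

\begin{thm}[{\cite{D02,D05}, \cite[Theorem 2]{Pa}}]\label{thm:DP}
Let $K\subset\C$ be an infinite compact set and let $A,B$ be nonconstant polynomials with $\deg A\le\deg B$ and $A^{-1}(K)=B^{-1}(K)$. Then $B=f\circ A$ for a polynomial $f$, unless $K$ is a segment or a union of concentric circles.
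\end{thm}

\begin{thm}\label{thm:entire}
Let $E\in\R$ be neither a disk nor a segment. Let $\T\subset(0,\infty)$ satisfy $\inf\T=0$ and $\sup\T=\infty$. Assume that there are a nonconstant function $M$ and entire functions $F_t$ such that
\[
g\circ F_t=tM,\qquad t\in\T .
\]
Then for all $t<t'$ in $\T$ the ratio $t'/t$ is an integer, and $E=\K(f)$ for a polynomial $f$ of degree $t'/t$.
\end{thm}

\begin{proof}
After rescaling $\T$ and $M$ we may assume that the two given elements are $1$ and $\tau>1$. Put $F:=F_1$ and $G:=F_\tau$. By Picard's theorem, $F$ has a holomorphic inverse branch near every point of $\C$, with at most countably many exceptions.

\underline{Step I.} \emph{Contraction points are dense in $\partial E$.} Let $U$ be an open set meeting $\partial E$. Choose five disks $D_i=D(x_i,2r)\subset U$ with $x_i\in\partial E$ and disjoint closures, on which $F$ has inverse branches $\varphi_i$. Put $V_i:=\varphi_i(D(x_i,r))$.

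The function $M$ vanishes at $\varphi_i(x_i)$ and is positive somewhere in $V_i$. As $t\to\infty$ in $\T$, the values of $F_t$ stay in $E$ at the first point and tend to infinity at the second. So $(F_t)$ is not normal in $V_i$. By Theorem \ref{thm:ahl}$(i)$, some $F_t$ has an inverse branch $\psi:D_{i'}\to V_i$ for some index $i'$. Then $F\circ\psi$ is a univalent symmetry of ratio $1/t$, which maps $D_{i'}$ into $D(x_i,r)$.

The map $i\mapsto i'$ has a cycle. Composing the symmetries along it, we get a univalent symmetry of some $D_i$ into $D(x_i,r)$. By Lemma \ref{lem:contr}$(i)$, $U$ contains a contraction point.

\underline{Step II.} \emph{There is no flat point.} If $g\circ L$ is a wedge function $\ell$ near $0$, then all points $L(iy)$ with small real $y$ are flat. So we may assume that $F$ has an inverse branch $\varphi$ near $L(0)$. Then
\[
g\big(F_t(\varphi(L(\zeta/t)))\big)=t\,g(L(\zeta/t))=\ell(\zeta)
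\]
on disks which exhaust $\C$ as $t\to\infty$. A limit function $\widetilde F$ is entire and satisfies $g\circ\widetilde F=\ell$. This contradicts Lemma \ref{lem:wedge}.

\underline{Step III.} By Proposition \ref{prop:alg}, the map $(F,G)$ takes values in an irreducible affine algebraic curve. Let $(A,B):X\to\C^2$ be its normalization, which is a proper map. Then $F=A\circ H$ and $G=B\circ H$ for a nonconstant holomorphic map $H:\C\to X$. The surface $X$ is noncompact and not hyperbolic, so $X=\C$ or $X=\C^*$. Accordingly, $A$ and $B$ are polynomials or Laurent polynomials. Since $H(\C)$ is dense in $X$,
\begin{equation}\label{AB}
g\circ B=\tau\,g\circ A\quad\text{on }X .
\end{equation}

\underline{Step IV.} \emph{The case $X=\C^*$ is impossible.} In this case $H=e^u$ with $u$ entire. At each of the points $0,\infty$ at least one of $A,B$ has a pole, and by (\ref{AB}) both do. Let $a,b>0$ be the orders of the poles of $A$ at $\infty$ and $0$, and let $\ell$ be the corresponding wedge function. By (\ref{log}), $g(A(e^w))-\ell(w)$ is bounded in $\C$. Hence $|M-\ell\circ u|\le C$.

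Fix five disks centered on $\partial E$. Every $F_t$ has an island. So there are one disk $D$ and a sequence $t\to0$ in $\T$ for which $F_t$ has an inverse branch $\varphi_t$ on $D$. We have $g=tM\circ\varphi_t$ on $D$. Therefore the functions $u_t:=t\,u\circ\varphi_t$ satisfy
\[
|g-\ell\circ u_t|\le Ct\quad\text{on }D .
\]
As $a,b>0$, the real parts of the $u_t$ are uniformly bounded. After adding imaginary constants, a subsequence converges to a holomorphic function $u_0$ with $g=\ell\circ u_0$. This function is nonconstant, and $\re u_0=0$ on $D\cap\partial E$. A point of $D\cap\partial E$ at which $u_0'\ne0$ is flat, contrary to Step II.

\underline{Step V.} Thus $A$ and $B$ are polynomials. By (\ref{AB}), $A^{-1}(E)=B^{-1}(E)$ and $\deg B=\tau\deg A$. A polynomially convex union of concentric circles is a disk, so Theorem \ref{thm:DP} gives $B=f\circ A$. Then $\deg f=\tau$ and $g\circ f=\tau g$. By Lemma \ref{lem:defect}, $E=\K(f)$.
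\end{proof}

\section{On compact sets approximated faster than $1/n$}\label{s:main}

In view of Lemma \ref{lem:defect}, Main Theorem \ref{main} concerns polynomials $P_k,Q_k$ such that
\begin{align}
&\deg P_k=n_k\to\infty,&&\delta(P_k)\to0,\label{P}\\
&\deg Q_k=m_k,\quad m_k/n_k\to t\in(1,\infty),&&\delta(Q_k)\to0.\label{Q}
\end{align}
We first treat sets with a self-similar point, and then show that such a point exists.

\begin{prop}\label{prop:blow}
Let $E\in\R$ be neither a disk nor a segment, and let it have a self-similar point. If $(\ref{P})$ holds, then $E$ is a filled-in Julia set. If $(\ref{Q})$ holds too, then $t$ is an integer and $E=\K(f)$ with $\deg f=t$.
\end{prop}

\begin{proof}
Let $p,\lambda,s,N$ be as in the definition of a self-similar point. Passing to a subsequence, choose $j_k\to\infty$ with $n_ks^{-j_k}\to c\in[1,s]$. Then, locally uniformly,
\[
g\big(P_k(p+\lambda^{-j_k}\zeta)\big)=n_kg(p+\lambda^{-j_k}\zeta)+o(1)\longrightarrow cN(\zeta).
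\]
Hence there is an entire function $F$ with $g\circ F=cN$. By (\ref{hom}), $g(F(\lambda^j\zeta))=cs^jN(\zeta)$ for all $j\in\mathbb Z$. So Theorem \ref{thm:entire} applies with $M=cN$ and $\T=\{s^j:j\in\mathbb Z\}$.

Under (\ref{Q}), the same rescaling of $Q_k$ gives an entire function $G$ with $g\circ G=tM$. We add $t$ to $\T$ and apply the theorem to the pair $1<t$.
\end{proof}

\begin{prop}\label{prop:exist}
If $(\ref{P})$ and $(\ref{Q})$ hold, then $E$ has a contraction point.
\end{prop}

\begin{proof}
After a linear conjugation we may assume that $\capa E=1$. We drop the index $k$ from $P,Q,n,m$. Put $\theta:=n/m\to1/t$ and $\varepsilon_k:=\delta(P)+\delta(Q)$. We may assume $\theta<1$, so that $|g\circ P-\theta\,g\circ Q|\le\varepsilon_k$.

A \emph{path of length $j$ from $x$ to $y$} is a tuple $(z_1,\dots,z_j)$ with
\[
Q(z_1)=x,\qquad Q(z_{i+1})=P(z_i)\quad(1\le i<j),\qquad P(z_j)=y .
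\]
For such a path
\begin{equation}\label{path}
|g(y)-\theta^jg(x)|\le j\varepsilon_k .
\end{equation}
There are $m^j$ paths from a given point, counted with the multiplicities of $Q$. There are $n^j$ paths to a given point, counted with the multiplicities of $P$.

\underline{Step I.} \emph{Counting holomorphic branches.} Let $\mathcal C$ be the list of the critical points of $P$ and of $Q$, repeated according to multiplicity. It has fewer than $2m$ entries. For each entry $c$ and each path $(z_1,\dots,z_i)$ with $z_i=c$, place a unit mass at the initial point $Q(z_1)$. Call the resulting measure $\kappa_{k,i}$. Its mass is at most $2mn^{i-1}$, so the mass of
\[
\kappa_k:=\sum_{i\ge1}m^{-i}\kappa_{k,i}
\]
is at most $2/(1-\theta)$. Passing to a subsequence, we may assume that $\kappa_k$ converges weakly on the Riemann sphere to a finite measure $\kappa$.

A \emph{branch of length $j$} over a disk $D$ is a tuple $(\varphi_1,\dots,\varphi_j)$ of holomorphic functions $D\to\C\setminus\mathcal C$ whose value at each $x\in D$ is a path from $x$. Its \emph{end map} $P\circ\varphi_j$ is locally injective. Two branches which agree at one point coincide. Let $\nu_j$ be the number of branches of length $j$. We put $\nu_0:=1$, with the identity as end map.

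Consider a branch of length $i-1$ with end map $\sigma$. Since $\sigma'\ne0$, the curve
\[
Y:=\{(x,z)\in D\times\C:\ Q(z)=\sigma(x)\}
\]
is smooth. Its projection to $D$ is a branched covering of degree $m$, and the local degree at $(x,z)$ equals that of $Q$ at $z$. Let $r$ be the number of points of $Y$ with $z\in\mathcal C$, counted as in $\mathcal C$. By the Riemann--Hurwitz formula, a component of degree $e\ge2$ contains at least $e-1\ge e/2$ of them. Hence the components containing such points have total degree at most $2r$. Each remaining component is a graph over $D$ and extends our branch. So there are at least $m-2r$ extensions.

The sum of the numbers $r$ over all branches of length $i-1$ is at most $\kappa_{k,i}(D)$. Thus $\nu_i\ge m\nu_{i-1}-2\kappa_{k,i}(D)$, and consequently $\nu_j\ge m^j(1-2\kappa_k(D))$. We conclude that
\begin{equation}\label{half}
\kappa(\overline D)<1/4\quad\Longrightarrow\quad \nu_j\ge m^j/2\ \text{ for all $j$ and all large $k$.}
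\end{equation}

\underline{Step II.} \emph{Paths do not accumulate near the large atoms of $\kappa$.} Let $\mathcal B$ be the finite set of points $b\in E$ with $\kappa(\{b\})\ge1/4$. Put $R:=\max(1,\operatorname{diam}E_1)$ and fix $\eta\in(0,1)$ such that
\[
\#\mathcal B\cdot\frac{1+\log R}{\log(1/\eta)}<\frac12 .
\]
Fix $x'\notin E$. We claim that if $j$ is large, and $k$ is large depending on $j$, then fewer than $m^j/2$ of the paths of length $j$ from $x'$ end in $\bigcup_{b\in\mathcal B}D(b,\eta)$.

Let $a_P,a_Q$ be the leading coefficients of $P,Q$. Since $\capa E=1$, letting $z\to\infty$ in the definition of $\delta$ gives $|\log|a_P||\le\delta(P)$ and $|\log|a_Q||\le\delta(Q)$. Factoring $P-y$ and $Q-x$, we get for all $x,y$
\[
\sum_{Q(z)=x}\log|P(z)-y|=\sum_{P(z)=y}\log|x-Q(z)|+m\log|a_P|-n\log|a_Q| .
\]
The constant on the right has modulus at most $m\varepsilon_k$. We apply this identity $j$ times and obtain
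\begin{equation}\label{recip}
\frac1{m^j}\sum_y\log|y-b|\ \ge\ \frac1{m^j}\sum_x\log|x'-x|-j\varepsilon_k .
\end{equation}
Here $y$ runs over the ends of the $m^j$ paths from $x'$, and $x$ runs over the initial points of the $n^j$ paths to $b$.

Let $b\in\mathcal B$. By (\ref{path}), the points $x$ satisfy $g(x)\le j\varepsilon_k\theta^{-j}$. So for fixed $j$ and large $k$ we have $|x'-x|\ge\rho:=\dist(x',E)/2$. The right-hand side of (\ref{recip}) is then at least $\theta^j\log\rho-j\varepsilon_k$. If $j$ and then $k$ are large, this is at least $-1$, and by (\ref{path}) all the points $y$ lie in $E_1$. The proportion $\pi_b$ of the $y$ lying in $D(b,\eta)$ therefore satisfies $-1\le\pi_b\log\eta+\log R$. The claim follows by summing over $b$.

\underline{Step III.} \emph{Exact symmetries.} Put $Z:=\partial E\setminus\bigcup_{b\in\mathcal B}D(b,\eta)$. Let $D$ be a disk with center $x\in\partial E$ and $\kappa(\overline D)<1/4$. We show that some sequence of locally injective symmetries on $D$ converges to a constant belonging to $Z$.

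Choose $x'\in D\setminus E$. By (\ref{half}) and Step II, for large $j$ and then large $k$ there is a branch of length $j$ whose end map sends $x'$ outside all the disks $D(b,\eta)$, $b\in\mathcal B$. Let $k\to\infty$. By (\ref{path}), a subsequence of these end maps converges to a symmetry $\sigma_j$ of ratio $t^{-j}$. It is locally injective by Hurwitz's theorem.

A subsequence of $(\sigma_j)$ converges to a function $\sigma$ with $g\circ\sigma=0$. Thus $\sigma(D)\subset E$, while $\sigma(x)\in\partial E$. By the open mapping theorem $\sigma$ is constant. Its value at $x'$ shows that the constant lies in $Z$.

\underline{Step IV.} \emph{Closing up.} Step III applies to a small disk about any point of $\partial E\setminus\mathcal B$, so the compact set $Z$ is nonempty. Since $Z\cap\mathcal B=\emptyset$, compactness gives $\varrho>0$ such that $\kappa(\overline{D(x,8\varrho)})<1/4$ for all $x\in Z$.

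By Step III we can choose inductively points $x_0,x_1,\ldots\in Z$ and locally injective symmetries mapping $D(x_i,4\varrho)$ into $D(x_{i+1},\varrho)$. There are $i<i'$ with $|x_i-x_{i'}|<\varrho$. The composition of the corresponding symmetries maps $D(x_i,4\varrho)$ into $D(x_i,2\varrho)$. Lemma \ref{lem:contr}$(i)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
Lemma \ref{lem:defect} provides polynomials satisfying (\ref{P}) and (\ref{Q}). By Proposition \ref{prop:exist} and Lemma \ref{lem:contr}$(ii)$, the set $E$ has a self-similar point. Now apply Proposition \ref{prop:blow}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
If $E=\K(f)$ and $\deg f=d$, then $\Gamma_{d^k}(E)=0$ for all $k$. Disks and segments are filled-in Julia sets of conjugates of $z^n$ and of the Chebyshev polynomials, in every degree.

Conversely, let $(n_k)$ be fast with bounded ratios, and let $m_k$ be its first term not smaller than $3n_k/2$. A subsequence of $m_k/n_k$ converges to some $t\in[3/2,\infty)$, and Main Theorem \ref{main} gives $(i)$. If $n_{k+1}/n_k\to1$, then $t=3/2$ is not an integer, which gives $(ii)$.
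\end{proof}

\section{The optimal rate of convergence}\label{s:rates}

\subsection{The Klimek metric}

Let $H_n(E)$ be the infimum of $\Gamma(E,\{|P|\le1\})$ over polynomials $P$ of degree $n$. This is the error in Hilbert's lemniscate theorem. The Green function of $\{|P|\le1\}$ is $n^{-1}\log^+|P|$. So (\ref{log}) and Lemma \ref{lem:defect} give
\begin{equation}\label{hilb}
(n-1)\Gamma_n(E)-C_E\le nH_n(E)\le(n+1)\Gamma_n(E)+C_E .
\end{equation}

\begin{cor}\label{cor:dens}
Let $E\in\R$ be neither a disk nor a segment, and let $\varepsilon\in(0,1/2)$. There are $c,C>0$ such that
\[
c\left(\frac1n+H_n(E)\right)\le\Gamma_n(E)\le C\left(\frac1n+H_n(E)\right)
\]
for all $n$ outside a set of upper density at most $3\varepsilon$.
\end{cor}

\begin{proof}
There is $c'>0$ such that no two sufficiently large elements of $\{n:\Gamma_n(E)<c'/n\}$ have their ratio in $[1+\varepsilon,3/2]$. Otherwise Main Theorem \ref{main} would produce an integer in this interval. So for large $x$ this set has at most $3\varepsilon x/2+1$ elements in $[x,3x/2]$, and its upper density is at most $3\varepsilon$. For all other $n$ the assertion follows from (\ref{hilb}).
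\end{proof}

\begin{exa}\label{exa:quasi}
Let $E$ be a finite union of disjoint closed quasidisks. By \cite[Theorem 2 and formula (3.20)]{A18}, there are constants $q,C$ with the following property. For every large $n$ divisible by $q$, some polynomial $p_n$ of degree $n$ satisfies $|\log|p_n|-ng|\le C$ outside $E_{C/n}$. Multiplying by $(z-z_0)^r$, where $z_0\in\operatorname{int}E$ and $r<q$, we obtain this for all large $n$, with a larger $C$. The maximum principle then gives
\begin{equation}\label{andr}
\big\|\log^+|p_n|-ng\big\|_\C=O(1).
\end{equation}
Thus $H_n(E)=O(1/n)$. Unless $E$ is a disk, $1/n$ is the exact order of $\Gamma_n(E)$ in the sense of Corollary \ref{cor:dens}.
\end{exa}

A single well-behaved boundary point removes the exceptional degrees.

\begin{cor}\label{cor:all}
Let $E\in\R$ satisfy one of the following conditions:
\begin{itemize}
\item[$(i)$] $E$ has a self-similar point and is not a filled-in Julia set;
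\item[$(ii)$] near one of its points $\partial E$ is an open analytic arc, and $E$ is neither a disk nor a segment.
\end{itemize}
Then $\Gamma_n(E)\ge c/n$ for some $c>0$ and all $n\ge2$.
\end{cor}

\begin{proof}
If $\Gamma_n(E)=0$ for some $n$, then Montel's theorem gives $P$ with $\delta(P)=0$, and the iterates of $P$ satisfy (\ref{P}). So (\ref{P}) holds whenever $\inf_n n\Gamma_n(E)=0$. In case $(i)$ this contradicts Proposition \ref{prop:blow}.

In case $(ii)$, on each side of the arc $g$ either vanishes or extends by reflection with nonzero gradient. So the point is self-similar with $\lambda=s=2$, and $N$ is a rotated wedge function. The proof of Proposition \ref{prop:blow} gives an entire $F$ with $g\circ F=cN$. This contradicts Lemma \ref{lem:wedge}.
\end{proof}

\begin{exa}
Condition $(ii)$ covers polygons and unions of two or more disjoint intervals. The Mandelbrot set satisfies $(i)$. It is not a filled-in Julia set by \cite[Theorem 1.2]{GKN}. With $f_c(z)=z^2+c$, its Green function at $c$ equals $2^{-j}g_{\K(f_c)}(f_c^{\circ j}(c))$ for every $j$. For $c=-2+4^{-j}\zeta$, the functions $f_c^{\circ j}(c)$ converge to a nonconstant entire function of $\zeta$ (see \cite{Tan}). Since $g_{\K(f_c)}(z)$ is continuous in $(c,z)$, the point $-2$ is self-similar, with $\lambda=4$ and $s=2$.
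\end{exa}

If all degrees up to $n$ are allowed, then rates such as $1/(n\log n)$, $n^{-2}$ or $2^{-n}$ are not the exact order of approximation of any set.

\begin{cor}
Let $\varepsilon_n>0$ and let $n\varepsilon_n$ decrease to $0$. There is no $E\in\R$ for which $\gamma_n:=\min_{2\le m\le n}\Gamma_m(E)$ satisfies $\varepsilon_n/C\le\gamma_n\le C\varepsilon_n$ with some $C\ge1$ and all large $n$.
\end{cor}

\begin{proof}
Suppose there is one, and take an integer $l>C^2$. Then $\gamma_{ln}\le C\varepsilon_n/l<\gamma_n$. So $\gamma_{ln}=\Gamma_m(E)$ for some $m\in(n,ln]$, and $m\Gamma_m(E)\le Cln\varepsilon_{ln}\to0$. Taking $n=l^k$, we obtain a fast sequence with bounded ratios. By Corollary \ref{cor:sat}, $E$ is a filled-in Julia set. Hence $\gamma_n=0$ for large $n$, a contradiction.
\end{proof}

Along very sparse sequences of degrees no inverse theorem holds.

\begin{prop}\label{prop:liou}
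For any positive numbers $\varepsilon_n$ there is $E\in\R$, not a filled-in Julia set, such that $\Gamma_n(E)<\varepsilon_n$ for infinitely many $n$.
\end{prop}

\begin{proof}
Each $\Gamma_n$ is continuous on the complete space $(\R,\Gamma)$. For every $j$, the open set $\bigcup_{n\ge j}\{\Gamma_n<\varepsilon_n\}$ contains all filled-in Julia sets, so it is dense by \cite[Theorem 4.2]{BKS}.

The open sets $\{\Gamma_n>0\}$ are dense too. Indeed, by Corollary \ref{cor:all} they contain every set bounded by finitely many disjoint analytic curves, other than a disk. Every $E$ is a limit of its sublevel sets with such boundaries, and a disk is a limit of ellipses. Now apply Baire's theorem.
\end{proof}

\subsection{The Hausdorff metric}

From now on $E$ is a closed quasidisk, and $C,c$ denote positive constants depending only on $E$. The exterior conformal map of $E$ extends to a quasiconformal homeomorphism $\Phi$ of $\C$, and $g=\log^+|\Phi|$. Both $\Phi$ and $\Phi^{-1}$ are power quasisymmetric (see \cite[Chapter 3]{AIM}). That is, for some $\alpha\in(0,1)$,
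\begin{equation}\label{qs}
\frac{|\Phi(z)-\Phi(z')|}{|\Phi(z)-\Phi(z'')|}\le C\max(\xi^\alpha,\xi^{1/\alpha}),\qquad\xi=\frac{|z-z'|}{|z-z''|},
\end{equation}
and the same holds for $\Phi^{-1}$.

In particular, let $|w|=1$, $0<s\le1$ and $l\ge1$. Then, with $C_l$ depending on $E$ and $l$,
\begin{equation}\label{ray}
\operatorname{diam}\Phi^{-1}([w,e^{ls}w])\le C_l\,\dist(\Phi^{-1}(e^sw),E).
\end{equation}
This has two consequences. First, $\chi(E,E_{ls})\le C_l\,\chi(E,E_s)$. Second, the level curve $\{g=s\}$ contains a point at distance at least $c\,\chi(E,E_s)$ from $E$.

We will also use the John property of quasidisks. Every $z\in E$ is joined to a fixed interior point by a curve in $E$ whose points $w$ satisfy $\dist(w,\partial E)\ge c|w-z|$.

\begin{lem}\label{lem:compare}
Let $0<g(z_0)\le1$. Put $d:=\dist(z_0,E)$, $w_0:=\Phi(z_0)$, $\gamma:=|w_0|-1$, $\beta:=\alpha^2$ and
\[
U(z):=\gamma^\beta\big(|\Phi(z)-w_0|+\gamma\big)^{1-\beta}.
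\]

$(i)$ If $|z-z'|\le r\le d$, then $|g(z)-g(z')|\le C(r/d)^\alpha U(z)$ and $U(z')\le CU(z)$.

$(ii)$ Let $K\in\R$ satisfy $\chi(E,K)\le\varepsilon$ and $\chi(\partial E,\partial K)\le\varepsilon$, where $0<\varepsilon\le cd$ and $c$ is small enough. Then $|g_K-g|\le C(\varepsilon/d)^\alpha U$ in $\C$.
\end{lem}

\begin{proof}
$(i)$ Let $z_1\in\partial E$ be nearest to $z_0$. By (\ref{qs}), $|\Phi(z_1)-w_0|\le C\gamma$. Let $z^*$ be the one of $z_0,z_1$ which is farther from $z$, so that $|z-z^*|\ge d/2$. Put $y:=|\Phi(z)-\Phi(z^*)|$. By (\ref{qs}),
\[
|\Phi(z)-\Phi(z')|\le C\left(\frac r{|z-z^*|}\right)^\alpha y,\qquad y\le C\left(\frac{|z-z^*|}d\right)^{1/\alpha}\gamma .
\]
Write $y=y^\beta y^{1-\beta}$ in the first inequality and estimate $y^\beta$ by the second. This gives $|\Phi(z)-\Phi(z')|\le C(r/d)^\alpha U(z)$. Both assertions follow, because $\log^+|w|$ is Lipschitz and $U\le|\Phi-w_0|+\gamma$.

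$(ii)$ Off the interior of $E$ define
\[
V:=\gamma^\beta\re\left[\left(1-\frac1{\overline{w_0}\,\Phi}\right)^{1-\beta}\right].
\]
This function is bounded, positive, and harmonic off $E$. The expression in round brackets has positive real part. For $|w|\ge1$, the number $|w-1/\overline{w_0}|$ is comparable to $|w-w_0|+\gamma$. Hence $V\le CU$ everywhere, and $U\le CV$ on $\partial E\cup(K\setminus E)$.

By $(i)$, $g\le C(\varepsilon/d)^\alpha V$ on $K\setminus E$. The maximum principle in $\C\setminus(E\cup K)$ now gives $g-g_K\le C(\varepsilon/d)^\alpha U$ in $\C$.

For the opposite estimate put $\mu:=\max_Eg_K/U$. The function $g_K-g$ is bounded and subharmonic off $E$. Comparing it with $V$, we get
\begin{equation}\label{mu}
g_K\le g+C\mu U\quad\text{in }\C .
\end{equation}
It remains to estimate $\mu$.

If $z\in E$ and $\dist(z,\partial E)>2\varepsilon$, then $\overline{D(z,\varepsilon)}$ meets $K$ and misses $\partial K$, so $z\in K$. Now let $z\in E\setminus K$ and let $l$ be a large constant, with $c$ small in terms of $l$. By the John property, $K$ contains an arc joining the circles of radii $C\varepsilon$ and $l\varepsilon$ about $z$. Beurling's projection estimate, (\ref{mu}) and $(i)$ yield
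\[
g_K(z)\le Cl^{-1/2}\sup_{D(z,l\varepsilon)}g_K\le Cl^{-1/2}\big((l\varepsilon/d)^\alpha+\mu\big)U(z),
\]
with $C$ independent of $l$. Fix $l$ such that $Cl^{-1/2}\le1/2$. Then $\mu\le(l\varepsilon/d)^\alpha$, and (\ref{mu}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haus}]
Write $d_n:=d_n(E)$.

\underline{Step I.} \emph{The upper bound.} Take $p_n$ from (\ref{andr}) and a point $a\in\operatorname{int}E$. For a small constant $c$, the polynomial $P:=a+cp_n$ maps $E$ into $E$, and $\delta(P)=O(1)$. By Lemma \ref{lem:defect}, $E\subset\K(P)\subset E_{C/n}$. So $\J(P)$ lies in $E_{C/n}\setminus\operatorname{int}E$, and it meets every arc $\Phi^{-1}([w,e^{2C/n}w])$ with $|w|=1$. Now (\ref{ray}) gives $\chi_n(E)=O(d_n)$.

\underline{Step II.} \emph{The inverse statement.} Let $P_k$ have degree $n_k$ and put $K_k:=\K(P_k)$. Assume that $\chi(E,K_k)$ and $\chi(\partial E,\partial K_k)$ are at most $\varepsilon_k=o(d_{n_k})$. Choose $z_k$ with $g(z_k)=1/n_k$ and $r_k:=\dist(z_k,E)\ge cd_{n_k}$.

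Let $U_k$ be the function of Lemma \ref{lem:compare} for $z_0=z_k$. By (\ref{qs}), the functions $n_kU_k(z_k+r_k\zeta)$ are locally uniformly bounded. By Lemma \ref{lem:compare}$(i)$, a subsequence of
\[
M_k(\zeta):=n_kg(z_k+r_k\zeta)
\]
converges locally uniformly to a function $M$. It is nonconstant, because $M(0)=1$ and $M$ has a zero on the unit circle.

For $j\in\mathbb Z$ let $i=i(k,j)$ be the first index with $n_i\ge(3/2)^jn_k$. Since the ratios of consecutive degrees are bounded, a diagonal subsequence satisfies $n_i/n_k\to t_j$ for every $j$, where $t_j$ is comparable to $(3/2)^j$ and $t_0=1$.

Fix $j$. By (\ref{ray}), $d_{n_i}=O(r_k)$, so $\varepsilon_i/r_k\to0$. Lemma \ref{lem:compare}$(ii)$ shows that $n_kg_{K_i}(z_k+r_k\zeta)\to M(\zeta)$ locally uniformly. It also shows that $g_{K_i}-g\to0$ uniformly on $E\cup K_i$, and hence in $\C$ by the maximum principle. Therefore
\[
g\big(P_i(z_k+r_k\zeta)\big)=n_ig_{K_i}(z_k+r_k\zeta)+o(1)\longrightarrow t_jM(\zeta).
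\]
Consequently there are entire functions $F_j$ with $g\circ F_j=t_jM$ for all $j\in\mathbb Z$.

By Theorem \ref{thm:entire}, either $E$ is a disk, or $t_1$ is an integer and $E$ is a filled-in Julia set. If $n_{k+1}/n_k\to1$, then $t_1=3/2$, so $E$ is a disk.
\end{proof}

\begin{exa}
Let $E$ be a simple polygon, and let $\omega\pi$ be the smallest angle of $\C\setminus E$ at a vertex. By the Schwarz--Christoffel formula, $d_n(E)$ is of order $n^{-\min(1,\omega)}$. Hence $\chi_n(E)=O(n^{-\min(1,\omega)})$, and $O$ cannot be replaced by $o$. For polygons this removes the logarithm from \cite[Corollary 5.6]{BKS} and identifies the best exponent there.
\end{exa}

\begin{thebibliography}{99}

\bibitem{A00} V. V. Andrievskii, \emph{On the approximation of a continuum by lemniscates}, J. Approx. Theory 105 (2000), 292--304.

\bibitem{A18} V. V. Andrievskii, \emph{On Hilbert lemniscate theorem for a system of continua}, arXiv:1805.10932.

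\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

\bibitem{Ba} I. N. Baker, \emph{Repulsive fixpoints of entire functions}, Math. Z. 104 (1968), 252--256.

\bibitem{BE} I. N. Baker and A. Eremenko, \emph{A problem on Julia sets}, Ann. Acad. Sci. Fenn. Ser. A I Math. 12 (1987), 229--236.

\bibitem{Bay} T. Bayraktar, \emph{The Parreau--Widom constant and critical escape in polynomial dynamics}, arXiv:2612.01919.

\bibitem{Be} W. Bergweiler, \emph{A new proof of the Ahlfors five islands theorem}, J. Anal. Math. 76 (1998), 337--347.

\bibitem{BKS} L. Bialas-Ciez, M. Kosek and M. Stawiska, \emph{On Lagrange polynomials and the rate of approximation of planar sets by polynomial Julia sets}, arXiv:1709.06630.

\bibitem{BP} C. J. Bishop and K. M. Pilgrim, \emph{Dynamical dessins are dense}, Rev. Mat. Iberoam. 31 (2015), 1033--1040.

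\bibitem{BD} J.-Y. Briend and J. Duval, \emph{Deux caract\'erisations de la mesure d'\'equilibre d'un endomorphisme de $\mathbb P^k(\C)$}, Publ. Math. IH\'ES 93 (2001), 145--159.

\bibitem{CG} L. Carleson and T. W. Gamelin, \emph{Complex Dynamics}, Springer, 1993.

\bibitem{D02} T.-C. Dinh, \emph{Ensembles d'unicit\'e pour les polyn\^omes}, Ergodic Theory Dynam. Systems 22 (2002), 171--186.

\bibitem{D05} T.-C. Dinh, \emph{Distribution des pr\'eimages et des points p\'eriodiques d'une correspondance polynomiale}, Bull. Soc. Math. France 133 (2005), 363--394.

\bibitem{DFG} R. Dujardin, C. Favre and T. Gauthier, \emph{When do two rational functions have locally biholomorphic Julia sets?}, arXiv:2201.04116.

\bibitem{GKN} D. Ghioca, H. Krieger and K. Nguyen, \emph{A case of the dynamical Andr\'e--Oort conjecture}, arXiv:1404.6011.

\bibitem{Ha} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, 1964.

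\bibitem{JX} Z. Ji and J. Xie, \emph{Local rigidity of Julia sets}, arXiv:2302.02562.

\bibitem{Kl} M. Klimek, \emph{Metrics associated with extremal plurisubharmonic functions}, Proc. Amer. Math. Soc. 123 (1995), 2763--2770.

\bibitem{Le} G. M. Levin, \emph{Symmetries on Julia sets}, Math. Notes 48 (1990), 1126--1131.

\bibitem{Li} K. A. Lindsey, \emph{Shapes of polynomial Julia sets}, Ergodic Theory Dynam. Systems 35 (2015), 1913--1924.

\bibitem{LY} K. A. Lindsey and M. Younsi, \emph{Fekete polynomials and shapes of Julia sets}, arXiv:1607.05055.

\bibitem{LR} F. Loray and J. C. Rebelo, \emph{Minimal, rigid foliations by curves on $\mathbb{CP}^n$}, J. Eur. Math. Soc. 5 (2003), 147--201.

\bibitem{Ly} M. Lyubich, \emph{Entropy properties of rational endomorphisms of the Riemann sphere}, Ergodic Theory Dynam. Systems 3 (1983), 351--385.

\bibitem{Pa} F. Pakovich, \emph{On polynomials sharing preimages of compact sets, and related questions}, Geom. Funct. Anal. 18 (2008), 163--183.

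\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.

\bibitem{Tan} Tan Lei, \emph{Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. 134 (1990), 587--617.

\end{thebibliography}

\end{document}
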